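\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{Theo}[subsubsection]{Theorem}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{Lemm}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{fact}[subsubsection]{Fact}
\newtheorem{Conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\title{A perfectoid transfer principle for rational points}
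\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a perfectoid field of characteristic $p$. We show that all untilts of $F$ are geometrically $C_1$ if and only if $F$ is strongly RC solving, that is, has a rational point on every degeneration of a smooth projective separably rationally connected variety. The same principle holds for any collection of smooth projective families, and in particular for the $C_i$ property. We also prove that strongly RC solving fields form an elementary class, which answers a question of Kartas.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A field is $C_i$ if each form of degree $d\geq 1$ in more than $d^i$ variables has a non-trivial zero over it. It is $C_i(d)$ if this holds in degrees at most $d$. The Lang--Manin conjecture predicts that $C_1$ fields have the following geometric property.

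\begin{definition}[Koll\'ar]
A field $k$ is \textit{geometrically $C_1$} if $X(k)\neq\emptyset$ for all smooth projective separably rationally connected varieties $X$ over $k$.
\end{definition}

By a \textit{tame lift} of a perfect field $k$ we mean an algebraically maximal valued field with divisible value group and residue field $k$. Kartas \cite{Kar} made the following conjecture and proved it when $k$ has characteristic $0$ or is algebraic over a finite field.

\begin{Conj}[Kartas]\label{conj}
Let $K$ be a tame lift of $k$. Then:
$$K\text{ is geometrically }C_1\iff k\text{ is geometrically }C_1.$$
\end{Conj}

His motivation was to compare rational points over a perfectoid field and over its tilt. By a theorem of Jahnke--Kartas \cite{JK}, a perfectoid field is elementarily equivalent to a tame lift of an elementary extension of its tilt. The difficulty is that the tilt does not determine the first-order theory of the untilt. In \cite{Kar2}, this is handled either by requiring the untilt to contain a large extension of $\Q_p$, or by assuming a conjecture of Koll\'ar and Colliot-Th\'el\`ene on degenerations.

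We determine, with neither assumption, the condition on the tilt which is equivalent to the existence of rational points over all of its untilts. It is the following variant of Starr's RC solving property \cite{Starr}, in which the base of the degeneration may be arbitrarily ramified.

\begin{definition}[Definition 3.3.1 \cite{Kar}]
A field $k$ is \textit{strongly RC solving} if $\Xx(k)\neq\emptyset$ whenever $R$ is a DVR whose residue field is embedded in $k$, and $\Xx$ is a flat projective $R$-scheme with smooth and separably rationally connected generic fiber.
\end{definition}

\subsection{Main results}
We count a perfectoid field of characteristic $p$ among its own untilts.

\begin{Theo}\label{main}
Let $F$ be a perfectoid field of characteristic $p$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item Every untilt of $F$ is geometrically $C_1$.
\item $F$ is strongly RC solving.
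\item Every untilt of $F$ is strongly RC solving.
\end{enumerate}
\end{Theo}

Condition (ii) does not mention the valuation of $F$. In fact it depends only on the first-order theory of the field, by the next result. This was left open in Remark 3.3.2(iv) \cite{Kar}.

\begin{Theo}\label{elem}
The class of strongly RC solving fields is $\forall\exists$-axiomatizable in the language of rings.
\end{Theo}

We give two applications. The first shows that the perfectoid consequence of Conjecture \ref{conj} accounts for the whole difference between equal and mixed characteristic in the lifting half of that conjecture.

\begin{cor}\label{equiv}
Fix a prime $p$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item The implication $\Leftarrow$ of Conjecture \ref{conj} holds in residue characteristic $p$.
\item It holds in equal characteristic $p$, and every untilt of a geometrically $C_1$ perfectoid field of characteristic $p$ is geometrically $C_1$.
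\item Every perfect geometrically $C_1$ field of characteristic $p$ is strongly RC solving.
\end{enumerate}
\end{cor}

Theorems \ref{main} and \ref{elem} hold for any collection of smooth projective families. The second application is the case of hypersurfaces, which concerns Problem 6.2.6 \cite{JK}.

\begin{cor}\label{ci}
Given $i,d\geq 1$, there is a $\forall\exists$-sentence $\sigma_{i,d}$ in the language of rings such that, for every prime $p$ and every perfectoid field $F$ of characteristic $p$,
$$\text{every untilt of }F\text{ is }C_i(d)\iff F\models\sigma_{i,d}.$$
\end{cor}

Finally, the residue field in Conjecture \ref{conj} must be assumed perfect, even if it is both $C_1$ and geometrically $C_1$. The field $\overline{\F}_p(t)$ has these properties by Tsen's theorem and \cite{dJS}.

\begin{Theo}\label{imperfect}
For every prime $p$, there is an algebraically maximal valued field with value group $\Q$ and residue field $\overline{\F}_p(t)$ which is neither $C_1$ nor geometrically $C_1$.
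\end{Theo}

These results do not settle Conjecture \ref{conj}. We do not prove the statements in Corollary \ref{equiv}, only their equivalence. Nor do we prove that an untilt of a $C_i$ perfectoid field is $C_i$.

\subsection{Elements in the proofs}
There are three steps.
\begin{enumerate}
\item We replace DVRs by regular schemes of finite type over $\Z$, using a theorem of Popescu \cite{Pop}. This gives explicit axioms and proves Theorem \ref{elem}. Starr \cite{Starr} and Kartas \cite{Kar} use smooth parameter spaces at this point, which restricts the DVRs they can treat.
\item Once the property is known to be elementary, it passes from $F$ to its untilts by \cite{JK} and Kartas's criterion for rational points over tame fields.
\item For the converse, we show that every DVR with residue field $F$ is approximated by a sequence of untilts of $F$.
\end{enumerate}

We say more about the last step. Let $R=W(F)[T]/(T^e-p\,u(T))$ be given by an Eisenstein equation, and let $\varpi$ be a pseudo-uniformizer of $F$. One would like to substitute $T=[\varpi]$, as in the theory of Breuil--Kisin modules, and read the result as the equation of an untilt. This is not possible directly, because the coefficients of $u$ lie in $W(F)$ and need not be bounded. However, $|a^{1/p^n}|$ tends to $1$ for every $a\in F^\times$. After applying high powers of the inverse Frobenius to the coefficients, the equation can be imposed with increasing precision. This produces untilts $K_n$ whose metric ultraproduct contains $R$. The same rescaling shows that a point over the residue field of the ultraproduct yields a point over $F$. The use of the map $a\mapsto(a^{1/p^n})_n$ to place the tilt inside a residue field comes from \cite{JK}, where the untilt is fixed.

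\section{Variations on the RC solving property}

\subsection{Test classes}
Let $M$ be a scheme of finite type over $\Z$ and $\Yy\to M$ a projective morphism. We write $\varphi_{\Yy/M}$ for the statement that $\Yy(k)\to M(k)$ is surjective. Working on a finite affine cover of $M$, we see that this is a $\forall\exists$-sentence about the field $k$.

\begin{Lemm}\label{residue}
Let $K$ be a henselian valued field of equal characteristic with residue field $k$. If $K\models\varphi_{\Yy/M}$, then $k\models\varphi_{\Yy/M}$.
\end{Lemm}
\begin{proof}
A point $x\in M(k)$ is defined over a finitely generated subfield $k_0$. This field is separably generated over its prime field. Lifting a separating transcendence basis and applying Hensel's Lemma, we obtain a homomorphism $k_0\to\Oo_K$ lifting the inclusion $k_0\subseteq k$. Thus $x$ lifts to $\tilde x\in M(\Oo_K)$. The pullback of $\Yy$ along $\tilde x$ has a $K$-point. By properness it has an $\Oo_K$-point, whose reduction lies over $x$.
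\end{proof}

\begin{definition}
A \textit{test class} $\Tt$ is a set of smooth projective morphisms $\Ww\to B$, where each $B$ is of finite type over $\Z$. A \textit{$\Tt$-variety} over a field $k$ is a $k$-scheme isomorphic to the fiber of one of these morphisms over a $k$-point.
\begin{enumerate}[label=(\roman*)]
\item The field $k$ is \textit{$\Tt$-closed} if all $\Tt$-varieties over $k$ have a $k$-point.
\item It is \textit{$\Tt$-solving} if $\Xx(k)\neq\emptyset$ whenever $R$ is a DVR whose residue field is embedded in $k$, and $\Xx$ is a flat projective $R$-scheme whose generic fiber is a $\Tt$-variety.
\end{enumerate}
\end{definition}

The $\Tt$-closed fields are axiomatized by the sentences $\varphi_{\Ww/B}$. Every $\Tt$-solving field is $\Tt$-closed, as one sees from constant families over $k[\![T]\!]$.

\begin{example}\label{examples}
\begin{enumerate}[label=(\roman*)]
\item In the Hilbert scheme of $\mathbb{P}^N_\Z$ with a fixed Hilbert polynomial, the smooth separably rationally connected varieties form an open subscheme, by IV, Theorem 3.11 \cite{Kol}. The universal families over these open subschemes form a test class. For this class, closed means geometrically $C_1$ and solving means strongly RC solving.
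\item Let $\Tt_{i,d}$ consist of the universal smooth hypersurfaces of degree $e$ in $\mathbb{P}^{e^i}$, for $1\leq e\leq d$. This is a finite test class.
\end{enumerate}
\end{example}

\begin{rem}\label{conventions}
\begin{enumerate}[label=(\roman*)]
\item In the definition of a $\Tt$-solving field, we may assume that $R$ is complete with residue field equal to $k$. Indeed, $R$ embeds in such a DVR, compatibly with the given embedding of residue fields (Theorem 29.1 \cite{Mat}).
\item We may also allow $\Xx$ to be flat and proper. Its generic fiber has a projective model, and a blowup of this model in the special fiber dominates $\Xx$ (Tag 081T \cite{SP}).
\end{enumerate}
\end{rem}

\subsection{Axioms}
Fix a test class $\Tt$.

\begin{definition}
A projective morphism $\Yy\to M$ is \textit{admissible} if $M$ is a regular integral scheme of finite type over $\Z$, and the restriction of $\Yy$ to some non-empty open subset $M^\circ\subseteq M$ is a pullback of a member of $\Tt$.
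\end{definition}

We do not require $M$ to be smooth, or even flat, over $\Z$.

\begin{fact}[Popescu \cite{Pop}]\label{popescu}
Every regular local ring is a filtered colimit of regular local rings which are essentially of finite type over $\Z$.
\end{fact}

\begin{Lemm}\label{curve}
Let $A$ be a regular local ring of positive dimension and $0\neq g\in A$. There is a prime ideal $\mathfrak p$ such that $g\notin\mathfrak p$ and $A/\mathfrak p$ is a DVR.
\end{Lemm}
\begin{proof}
We use induction on the dimension, taking $\mathfrak p=0$ in dimension $1$. In higher dimension, let $x_1,x_2$ be part of a regular system of parameters. For $j\geq 2$, the ideals $(x_1-x_2^j)$ are height one primes with regular quotient. They are pairwise distinct, since a prime containing two of them contains $x_1$ and $x_2$. Hence one of them does not contain $g$, and we pass to the quotient by it.
\end{proof}

\begin{Prop}\label{axioms}
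A field $k$ is $\Tt$-solving if and only if it satisfies $\varphi_{\Yy/M}$ for every admissible $\Yy\to M$. In particular, the $\Tt$-solving fields form a $\forall\exists$-axiomatizable class.
\end{Prop}
\begin{proof}
Suppose that $k$ is $\Tt$-solving. Let $\Yy\to M$ be admissible and $x\in M(k)$. If $x\in M^\circ(k)$, then $x$ lifts because $k$ is $\Tt$-closed. Otherwise, the local ring $A$ of $M$ at the image of $x$ has positive dimension. Choose $0\neq g\in A$ vanishing on $M\setminus M^\circ$, and let $R=A/\mathfrak p$ be as in Lemma \ref{curve}. The point $x$ embeds the residue field of $R$ in $k$, and the generic point of $\Spec R$ maps to $M^\circ$. The schematic closure of the generic fiber in $\Yy\times_M\Spec R$ is flat and projective over $R$, and its generic fiber is a $\Tt$-variety. It therefore has a $k$-point, and this point lifts $x$.

Conversely, suppose that $k$ satisfies the given sentences. Let $R$ and $\Xx$ be as in the definition of a $\Tt$-solving field, and let $\pi$ be a uniformizer of $R$. Choose a member $\Ww\to B$ of $\Tt$, a point $b\in B(\Frac R)$, and an isomorphism of $\Ww_b$ with the generic fiber of $\Xx$. Write $R=\varinjlim A_\lambda$ as in Fact \ref{popescu}. We may assume that $\pi$ comes from compatible elements of the $A_\lambda$, also denoted by $\pi$. Then $\Frac R=\varinjlim A_\lambda[1/\pi]$. For large $\lambda$, the scheme $\Xx$ descends to a projective $A_\lambda$-scheme, while $b$ and the isomorphism descend to $A_\lambda[1/\pi]$.

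The ring $A_\lambda$ is a local ring of an integral scheme of finite type over $\Z$, and the regular locus of such a scheme is open. All the data therefore spread out to a projective morphism $\Yy\to M$ over a regular integral affine scheme $M$ of finite type over $\Z$. It is admissible with $M^\circ=\{\pi\neq0\}$, and $\Xx=\Yy\times_M\Spec R$. By assumption, the point $\Spec k\to\Spec R\to M$ lifts to $\Yy$. Thus $\Xx(k)\neq\emptyset$.
\end{proof}

Theorem \ref{elem} follows from Proposition \ref{axioms} and Example \ref{examples}(i).

\section{Ultraproducts of untilts}
Throughout this section, $F$ is a perfectoid field of characteristic $p$ and $U$ is a non-principal ultrafilter on $\N$. We fix $\varpi\in F$ with $0<|\varpi|<1$.

\subsection{Metric ultraproducts}
Let $(K_n)_{n\in\N}$ be complete non-archimedean fields. For $x=(x_n)\in\prod K_n/U$, put $\|x\|=\lim_U|x_n|\in[0,\infty]$. The set $\{\|x\|<\infty\}$ is a valuation ring with maximal ideal $\{\|x\|=0\}$. Its residue field $\widehat K$ is the \textit{metric ultraproduct} of the $K_n$. It is complete for the absolute value induced by $\|\cdot\|$.

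\begin{Lemm}\label{metric}
Suppose that the $K_n$ are $\Tt$-closed and have the same characteristic as $\widehat K$. Then $\widehat K$ is $\Tt$-closed.
\end{Lemm}
\begin{proof}
The field $\prod K_n/U$ is $\Tt$-closed by \L o\'s' theorem. The ring $\{\|x\|<\infty\}$ is a coarsening of the henselian valuation ring $\prod\Oo_{K_n}/U$, and is therefore henselian. Now apply Lemma \ref{residue}.
\end{proof}

In the ultrapower $F_U$, consider the perfect valuation ring
$$V=\{x\in F_U:\|x\|\leq1\},\qquad \mm_V=\{x\in F_U:\|x\|<1\}.$$
We view $\varpi$ in $V$ as a constant sequence. There is also a ring homomorphism
$$\iota:F\to V,\qquad a\mapsto(a^{1/p^n})_{n\in\N},$$
with $\|\iota(a)\|=1$ for $a\neq 0$. We regard $k_V=V/\mm_V$ as an extension of $F$ by means of $\iota$.

We will use the following case of Moret-Bailly's extension of Greenberg's theorem.

\begin{fact}[Theorem 1.2 \cite{MB}]\label{mb}
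Let $K$ be a complete non-archimedean field and let $f_1,\dots,f_r$ be forms over $K$ with no common non-trivial zero. There is $c>0$ such that $\max_j|f_j(y)|\geq c$ for every vector $y$ over $K$ with $\max_l|y_l|=1$.
\end{fact}

\begin{Lemm}[cf. Theorem 6.2.3 \cite{JK}]\label{descend}
Let $Z$ be a projective $F$-scheme. If $Z(k_V)\neq\emptyset$, then $Z(F)\neq\emptyset$.
\end{Lemm}
\begin{proof}
Suppose that $Z(F)=\emptyset$. Let $f_1,\dots,f_r$ be forms defining $Z$, and let $c$ be as in Fact \ref{mb}. Let $f_{j,n}$ be obtained from $f_j$ by taking $p^n$-th roots of its coefficients. A point of $Z(k_V)$ is represented by a sequence of vectors $y_n$ over $F$, which we may normalize to have norm $1$, such that
$$\lim\nolimits_U\,\max_j|f_{j,n}(y_n)|<1.$$
On the other hand,
$$\max_j|f_{j,n}(y_n)|=\max_j|f_j(y_n^{p^n})|^{1/p^n}\geq c^{1/p^n},$$
and the right hand side tends to $1$. Thus $Z(k_V)=\emptyset$.
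\end{proof}

\subsection{Approximating a DVR by untilts}
We recall how untilts are constructed from Witt vectors.

\begin{fact}[\S 1.4 \cite{Ked}; see also \cite{FF}]\label{untilt}
Let $\xi=\sum_j[c_j]p^j\in W(\Oo_F)$ satisfy $0<|c_0|<1$ and $|c_1|=1$. Then $W(\Oo_F)/(\xi)$ is the valuation ring of an untilt $K$ of $F$ of characteristic $0$. The Teichm\"uller map induces a multiplicative map $F\to K$, written $a\mapsto a^\sharp$. We normalize the absolute value of $K$ so that $|a^\sharp|=|a|$. Then $|K|=|F|$ and $|p|=|c_0|$.
\end{fact}

Since $\sharp$ induces a surjective ring homomorphism $\Oo_F\to\Oo_K/p$, rescaling gives
\begin{equation}\label{additive}
|(a+b)^\sharp-a^\sharp-b^\sharp|\leq|p|\max(|a|,|b|)\quad\text{for all }a,b\in F,
\end{equation}
and
\begin{equation}\label{surjective}
\text{for each }y\in K\text{ there is }a\in F\text{ with }|y-a^\sharp|\leq|p|\,|y|.
\end{equation}

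\begin{fact}[Lemma 1.1.6 \cite{Ked}]\label{witt}
Let $A$ be a perfect $\F_p$-algebra, $S$ a $p$-adically complete ring, and $\tau:A\to S$ a multiplicative map which is a ring homomorphism modulo $p$. Then $\sum[a_j]p^j\mapsto\sum\tau(a_j)p^j$ is a ring homomorphism $W(A)\to S$.
\end{fact}

\begin{Prop}\label{approx}
Let $R$ be a complete DVR with residue field $F$. There are untilts $(K_n)_{n\in\N}$ of $F$, with metric ultraproduct $\widehat K$, such that:
\begin{enumerate}[label=(\roman*)]
\item The fields $K_n$ and $\widehat K$ all have the characteristic of $R$.
\item There is an injective local homomorphism $R\to\Oo_{\widehat K}$.
\item The induced extension of residue fields is isomorphic to $k_V/F$.
\end{enumerate}
\end{Prop}
\begin{proof}
If $R$ has characteristic $p$, then $R=F[\![T]\!]$. Take $K_n=F$ and send $\sum a_jT^j$ to $\sum\iota(a_j)\varpi^j$. This series converges in $\widehat K$. Its absolute value is $|\varpi|^m$, where $m$ is the least index with $a_m\neq0$. The residue field of $\widehat K$ is $k_V$, so all three assertions hold.

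Suppose now that $R$ has characteristic $0$. Since $F$ is perfect, we have
$$R=W(F)[T]/(T^e-p\,u(T))$$
for some $u\in W(F)[T]$ of degree less than $e$ with $u(0)$ a unit. Let $u^\iota$ be the image of $u$ under $W(\iota):W(F)\to W(V)$.

\smallskip
\noindent\textit{Step 1: The untilts.} The element $u^\iota([\varpi])$ is a unit of $W(V)$, because its image in $V$ is a unit. Write
$$\eta=[\varpi]^e\cdot u^\iota([\varpi])^{-1}=\sum_{j\geq0}[a_j]p^j\in W(V).$$
Then $\|a_j\|\leq|\varpi|^e$ for all $j$, with equality for $j=0$. Put $\rho=|\varpi|^{e/2}<1$. For each $j$, choose a sequence $(a_{j,n})_n$ representing $a_j$. After changing each sequence on a set not in $U$, we may assume that $|a_{j,n}|\leq\rho$ and $a_{0,n}\neq0$ for all $j$ and $n$. Define
$$\xi_n=p-\sum_{j\geq0}[a_{j,n}]p^j\in W(\Oo_F).$$
The image of $\xi_n$ in $\Oo_F$ is $-a_{0,n}$, and its image in $W(\Oo_F/\mm_F)$ is $p$. Thus Fact \ref{untilt} applies and gives an untilt $K_n$ of characteristic $0$. In this field,
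\begin{equation}\label{relation}
|p|=|a_{0,n}|\leq\rho\qquad\text{and}\qquad p=\sum_{j\geq0}a_{j,n}^\sharp\,p^j.
\end{equation}
In $\widehat K$ we have $\|p\|=\|a_0\|=|\varpi|^e$. It follows that $\widehat K$ has characteristic $0$, which proves (i), and that $\Oo_{\widehat K}$ is $p$-adically complete.

\smallskip
\noindent\textit{Step 2: The embedding.} The sharp maps of the $K_n$ together define a multiplicative map
$$\tau:V\to\Oo_{\widehat K},\qquad(x_n)\mapsto(x_n^\sharp),$$
which preserves $\|\cdot\|$. By \eqref{additive}, it is a ring homomorphism modulo $p$. Let $\theta:W(V)\to\Oo_{\widehat K}$ be the homomorphism given by Fact \ref{witt}. The series in \eqref{relation} converge uniformly in $n$, since their $j$-th terms have absolute value at most $\rho^{j+1}$. Therefore
$$\theta(\eta)=\sum_{j\geq0}\tau(a_j)p^j=p.$$
By the definition of $\eta$, this says that $\theta$ kills $[\varpi]^e-p\,u^\iota([\varpi])$. Hence the homomorphism
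$$W(F)[T]\to\Oo_{\widehat K},\qquad g\mapsto\theta(g^\iota([\varpi]))$$
factors through $R$. The resulting map is local, because the image of $T$ has absolute value $|\varpi|<1$. It is injective, because every non-zero ideal of $R$ contains a power of $p$. This proves (ii).

\smallskip
\noindent\textit{Step 3: The residue field.} The map $\tau$ induces a ring homomorphism from $V$ to the residue field of $\widehat K$. Its kernel is $\mm_V$, and it is surjective by \eqref{surjective}. It thus identifies this residue field with $k_V$. For $a\in F$, the element $[a]\in R$ is sent to $\tau(\iota(a))$. This proves (iii).
\end{proof}

\section{Transfer theorems}

\subsection{Tame fields}
Tame lifts are tame fields in the sense of Kuhlmann \cite{Kuhl}. In particular, they are perfect, henselian and defectless. It follows that a valued field with perfect residue field is a tame lift of that residue field if and only if the degree of every finite valued extension equals its residue degree. This description shows that a tame lift of a tame lift of $k$ is a tame lift of $k$ under the composite valuation.

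The next fact contains the results of Kartas that we need. An $\Oo_K$-model means a flat proper model of finite presentation.

\begin{fact}[Lemma 5.1.3 and Theorem 4.3.4 \cite{Kar}]\label{kartas}
Let $K$ be a non-trivially valued tame lift of $k$.
\begin{enumerate}[label=(\roman*)]
\item There is an elementary valued subfield of $K$, with residue field $k$, which is algebraic over a discretely valued field.
\item Suppose that $K$ has rank $1$, and let $X$ be a reduced proper $K$-scheme. If every $\Oo_K$-model of $X$ has a $k$-point, then $X(K)\neq\emptyset$.
\end{enumerate}
\end{fact}

\begin{Prop}\label{tame}
Let $\Tt$ be a test class and $k$ a perfect field. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item Every tame lift of $k$ is $\Tt$-closed.
\item $k$ is $\Tt$-solving.
\item Every tame lift of $k$ is $\Tt$-solving.
\item Some tame lift of $k$ of equal characteristic is $\Tt$-solving.
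\end{enumerate}
\end{Prop}
\begin{proof}
(i)$\Rightarrow$(ii): Let $R$ be a DVR with residue field $k$, and let $\Xx$ be a flat projective $R$-scheme whose generic fiber is a $\Tt$-variety. Adjoin to $\Frac R$ a compatible system of roots of a uniformizer, and let $K$ be a maximal immediate algebraic extension of the result. Then $K$ is a tame lift of $k$, so $\Xx(K)\neq\emptyset$. By properness, $\Xx(k)\neq\emptyset$.

(ii)$\Rightarrow$(i): This is the argument of Theorem 5.1.4 \cite{Kar}. Let $K$ be a tame lift of $k$. If the valuation is trivial, then $K=k$ is $\Tt$-closed. Otherwise, since being $\Tt$-closed is elementary, Fact \ref{kartas}(i) allows us to assume that $K$ is algebraic over a discretely valued field. Then $K$ has rank $1$ and $\Oo_K$ is a directed union of DVRs dominated by it. Let $X$ be a $\Tt$-variety over $K$. Each $\Oo_K$-model of $X$ descends to a flat proper scheme over one of these DVRs, with a $\Tt$-variety as its generic fiber. It has a $k$-point by (ii) and Remark \ref{conventions}(ii). By Fact \ref{kartas}(ii), we get $X(K)\neq\emptyset$.

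(i)$\Rightarrow$(iii): Let $K$ be a tame lift of $k$. Every tame lift of $K$ is a tame lift of $k$, and so is $\Tt$-closed. Apply the implication (i)$\Rightarrow$(ii) to $K$.

(iii)$\Rightarrow$(iv) is clear, and (iv)$\Rightarrow$(ii) follows from Proposition \ref{axioms} and Lemma \ref{residue}.
\end{proof}

\subsection{Perfectoid fields}

\begin{fact}[Theorem 6.2.3 \cite{JK}]\label{jk}
Let $K$ be a perfectoid field and $U$ a non-principal ultrafilter on $\N$. The ultrapower $K_U$ carries a valuation which makes it a tame lift of an elementary extension of $K^\flat$.
\end{fact}

\begin{Theo}\label{general}
Let $\Tt$ be a test class and $F$ a perfectoid field of characteristic $p$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item Every untilt of $F$ is $\Tt$-closed.
\item $F$ is $\Tt$-solving.
\item Every untilt of $F$ is $\Tt$-solving.
\end{enumerate}
\end{Theo}
\begin{proof}
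(i)$\Rightarrow$(ii): Let $R$ be a complete DVR with residue field $F$, and let $\Xx$ be a flat projective $R$-scheme whose generic fiber is a $\Tt$-variety. Choose untilts $K_n$ and an embedding $R\to\Oo_{\widehat K}$ as in Proposition \ref{approx}. By Lemma \ref{metric}, the field $\widehat K$ is $\Tt$-closed, so $\Xx(\widehat K)\neq\emptyset$. By properness, $\Xx(\Oo_{\widehat K})\neq\emptyset$. Reducing modulo the maximal ideal, we find a $k_V$-point of the special fiber of $\Xx$. By Lemma \ref{descend}, this fiber has an $F$-point.

(ii)$\Rightarrow$(iii): Let $K$ be an untilt of $F$. By Fact \ref{jk}, the ultrapower $K_U$ is a tame lift of some $F'\succeq F$. The field $F'$ is $\Tt$-solving by Proposition \ref{axioms}. Hence $K_U$ is $\Tt$-solving by Proposition \ref{tame}, and so is $K$ by Proposition \ref{axioms} again.

(iii)$\Rightarrow$(i): Every $\Tt$-solving field is $\Tt$-closed.
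\end{proof}

Theorem \ref{main} is the case of Example \ref{examples}(i).

\begin{rem}
For a general test class, one cannot replace (ii) by the condition that $F$ is $\Tt$-closed. Let $p$ be odd and let $\Tt$ consist of the single morphism $\Spec\Z[1/p,\zeta_p]\to\Spec\Z[1/p]$. Every field of characteristic $p$ is $\Tt$-closed, but the completion of $\Q_p(p^{1/p^\infty})$ is not. A proof that the geometric $C_1$ property passes from a tilt to its untilts must therefore use rational connectedness in an essential way.
\end{rem}

\begin{proof}[Proof of Corollary \ref{equiv}]
Statements (i) and (iii) are equivalent by Proposition \ref{tame}. They imply (ii) by Theorem \ref{main}. Assume (ii), and let $k$ be a perfect geometrically $C_1$ field of characteristic $p$. The Hahn series field $F=k(\!(t^\Q)\!)$ is both a perfectoid field and a tame lift of $k$. By (ii), the field $F$ and all its untilts are geometrically $C_1$. By Theorem \ref{main}, $F$ is strongly RC solving. By Proposition \ref{tame}, so is $k$.
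\end{proof}

\begin{proof}[Proof of Corollary \ref{ci}]
Let $\Tt=\Tt_{i,d}$. We first note that a perfectoid field is $C_i(d)$ if and only if it is $\Tt$-closed. Indeed, if it is not $C_i(d)$, there is a form of some degree $e\leq d$ in exactly $e^i+1$ variables with no non-trivial zero. By Fact \ref{mb}, all nearby forms have the same property, and one of them defines a smooth hypersurface.

There are countably many admissible morphisms up to isomorphism. Let $\varphi_1,\varphi_2,\dots$ be the corresponding sentences. We claim that, for some $n$, every perfect field satisfying $\varphi_1\wedge\dots\wedge\varphi_n$ is $\Tt$-solving. Suppose not. By Proposition \ref{tame}, there are perfect fields $k_n\models\varphi_1\wedge\dots\wedge\varphi_n$ with tame lifts $K_n$ which are not $\Tt$-closed. Tame fields form an elementary class (\S 7 \cite{Kuhl}), so a non-principal ultraproduct $\prod K_n/U$ is a tame lift of $\prod k_n/U$. The latter field is $\Tt$-solving by Proposition \ref{axioms}. The former is not $\Tt$-closed, because $\Tt$ is finite and this property is expressed by one sentence. This contradicts Proposition \ref{tame}.

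For $n$ as in the claim, let $\sigma_{i,d}$ be $\varphi_1\wedge\dots\wedge\varphi_n$, written in $\forall\exists$ form. We conclude by Theorem \ref{general}.
\end{proof}

\subsection{Imperfect residue fields}
The construction below follows the idea behind Delon's examples of algebraically maximal fields which are not defectless; see \cite{Kuhl2}. We write valuations multiplicatively.

\begin{proof}[Proof of Theorem \ref{imperfect}]
Let $C$ be an algebraic closure of $\F_p(x)$, with an extension of the $x$-adic absolute value. Let $K_0=C(t)$, with the Gauss absolute value. It has value group $\Q$ and residue field $\overline{\F}_p(t)$. Since $K_0$ is countable, we can list the non-zero elements of $K_0[Y_0,Y_1]$ as $P_1,P_2,\dots$. Choose radii $1=r_0>r_1>\cdots$ in $|C^\times|$ with limit $r>0$.

We construct points $c_n\in C^2$, with $c_0=0$ and $|c_n-c_{n-1}|\leq r_{n-1}$, such that
\begin{equation}\label{stable}
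|y-c_n|\leq r_n\ \Longrightarrow\ |P_n(y)-P_n(c_n)|<|P_n(c_n)|
\end{equation}
for all pairs $y$ in all valued extensions of $K_0$. Given $c_{n-1}$, choose $\lambda\in C$ with $|\lambda|=r_{n-1}$. Write $P_n(c_{n-1}+\lambda Z)=\mu\, Q(Z)$, where $\mu\in K_0^\times$ and $Q$ has Gauss norm $1$. The reduction of $Q$ does not vanish on all of $\overline{\F}_p^{\,2}$. Thus there is $z\in\Oo_C^2$ with $|Q(z)|=1$, and we take $c_n=c_{n-1}+\lambda z$.

The polydiscs $D_n=\{|y-c_n|\leq r_n\}$ are nested. By \eqref{stable}, the coordinates of any point lying in all of them are algebraically independent over $K_0$ and generate an immediate extension. Choose such a point $(h_0,h_1)$ in an ultrapower of $K_0$. Put $s=h_0^p+t\,h_1^p$, and let $K$ be a maximal immediate algebraic extension of $K_0(s)$. Then $K$ is algebraically maximal, with the required value group and residue field. It has transcendence degree $1$ over $K_0$.

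The form $N(Y)=\sum_{j=0}^{p-1}t^jY_j^p$ is additive. Since $t$ is not a $p$-th power in the residue field, we have $|N(y)|=\max_j|y_j|^p$ for vectors $y$ over $K$. Extend each $c_n$ by zeros to a vector of length $p$, so that $|s-N(c_n)|\leq r_n^p$. Suppose that $|N(y)-s|\leq r^p$ for some $y$ over $K$. Then $|N(y-c_n)|\leq r_n^p$ for all $n$, so $(y_0,y_1)$ lies in every $D_n$. This is impossible in transcendence degree $1$.

It follows that the form
$$g(Y,W)=N(Y)-sW^p,$$
of degree $p$ in $p+1$ variables, satisfies $|g(y,w)|>r^p$ at every vector $(y,w)$ of norm $1$ over $K$. If $|w|=1$, this is what we have just proved. If $|w|<1$, then $|g(y,w)|=1$ because $|s|\leq1$. Thus $K$ is not $C_1$.

Moreover, a form whose coefficients differ from those of $g$ by less than $r^p$ has no non-trivial zero either. These forms are Zariski dense among all forms of degree $p$ in $p+1$ variables. A general hypersurface of degree $p$ in $\mathbb{P}^p$ is smooth and separably rationally connected by Zhu's theorem \cite{Zhu}. Hence $K$ is not geometrically $C_1$.
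\end{proof}

\end{document}
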